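\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bfi}{\bfseries\itshape}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Advected Parameters, Convexity, and the\\ Pure Euler--Poincar\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler--Poincar\'e equations with advected parameters are known to arise by
reduction from an invariant, but degenerate, Lagrangian on an enlarged
configuration space. In this paper we determine when they arise from a
nondegenerate Lagrangian, and when from a strictly convex one, that has no
parameters and is invariant under a semidirect product group. For both questions
we give necessary and sufficient conditions, valid for any connected Lie group
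acting on any connected parameter manifold. In the convex case, minimizers of the
action lift to minimizers. For a compact group acting linearly, the lift needs
only one dimension more than the usual semidirect product, and this is optimal.
The construction also applies to continua, including elastic materials that are
not polyconvex.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to decide when the Euler--Poincar\'e equations with
advected parameters can be obtained from a nondegenerate invariant Lagrangian on
a larger Lie group, and when that Lagrangian can be chosen convex, so that the
principle of {\it least} action is respected. To explain the question, we start
with the two kinds of Euler--Poincar\'e equations and the known link between them.

\paragraph{The two kinds of Euler--Poincar\'e equations.}
A left invariant Lagrangian on a Lie group $G$ is determined by a function $l$ on
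the Lie algebra $\mathfrak g$, and its Euler--Lagrange equations reduce to the
{\bfi pure Euler--Poincar\'e equations}
\begin{equation}\label{pure0}
\frac{d}{dt}\frac{\partial l}{\partial\xi}
={\rm ad}^*_\xi\frac{\partial l}{\partial\xi}.
\end{equation}
In systems such as the heavy top or a compressible fluid, the symmetry is broken
by a parameter $a_0$ in a representation $V^*$ of $G$. The function $l$ then
depends also on $a=g^{-1}a_0$, and one has the equations {\bfi with advected
parameters}
\begin{equation}\label{adv0}
\frac{d}{dt}\frac{\partial l}{\partial\xi}
={\rm ad}^*_\xi\frac{\partial l}{\partial\xi}
+\frac{\partial l}{\partial a}\diamond a,\qquad \dot a=-\xi a
\end{equation}
of Holm, Marsden and Ratiu [1998]. Their Hamiltonian form is a Lie--Poisson
system for the semidirect product $\mathfrak g\,\circledS\,V$. However, the
Hamiltonian may be degenerate in $a$, so one cannot in general Legendre transform
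back to pure equations on that Lie algebra.

\paragraph{Lagrangian reduction.}
Cendra, Holm, Marsden and Ratiu [1998], who stress this obstacle, showed that
(\ref{adv0}) nevertheless comes from ordinary Lagrangian reduction. They allow an
additional configuration manifold $Q$, and reduce the Lagrangian
\begin{equation}\label{chmr}
\bar L=L(g,q,\dot g,\dot q,a_0)+\langle a_0,\dot v_0\rangle
\end{equation}
on $T(G\times Q\times V^*\times V)$ by the group $G$. This has a price. The
Lagrangian $\bar L$ is degenerate however good $L$ may be, and the term
$\langle\delta a_0,\delta\dot v_0\rangle$ makes its second variation indefinite on
every time interval. Thus none of its extremals is a minimizer.

The reduction theory was developed further by Cendra, Marsden and Ratiu [2001].
Affine actions were treated by Gay-Balmaz and Ratiu [2009], and parameters in an
arbitrary manifold by Gay-Balmaz and Tronci [2010], who also gave a
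Lagrange--Poincar\'e description using the isotropy group of the parameter. In this
literature (\ref{pure0}) and (\ref{adv0}) remain two different kinds of equation;
see Ono, Fiori and Peng [2025] for a recent account.

\paragraph{Kaluza--Klein constructions and hidden convexity.}
Nondegenerate lifts are known in special situations. The lift of Eisenhart [1928]
absorbs a potential into a metric, but does not restore the broken symmetry. The
heavy top has a quadratic Kaluza--Klein Lagrangian that does restore it (see Holm
[2008]), and certain polynomial Hamiltonians are reductions of invariant
sub-Riemannian geodesic flows on nilpotent groups (Bravo-Doddoli, Le Donne and
Paddeu [2022]). These invariant lifts are quadratic and reach only special
potentials. As we shall see in \S6, a positive definite quadratic lift is
impossible as soon as the inertia tensor varies along an orbit.

We borrow a second idea from continuum mechanics: an energy may become convex when
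one adjoins nonlinear functions of the fields as new unknowns. This underlies the
polyconvexity of Ball [1977], the enlarged elastodynamics of Qin [1998] and of
Demoulini, Stuart and Tzavaras [2001], and the augmented Born--Infeld system of
Brenier [2004]. There the new unknowns are chosen to obey conservation laws. For
our purpose they need only be {\it advected}, as all tensor powers of $a$ are.

\paragraph{The results.}
A Lagrangian without parameters on a semidirect product
$\mathfrak g\,\circledS\,W$ will be called a pure lift of $l$ if Routh reduction by
$W$ gives back $l$. We prove the following.
\begin{itemize}
\item For parameters in $V^*$, every regular $l$ has a regular pure lift, on the
same configuration space as (\ref{chmr}), all of whose solutions project to
solutions of (\ref{adv0}) (Theorem \ref{double}).
\item For a connected group acting on a connected manifold $M$, a regular $l$ has a
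regular pure lift if and only if it is invariant under the kernel of some finite
dimensional representation (Theorem \ref{regthm}).
\item The main result, Theorem \ref{main}, characterizes the Lagrangians that have
a strictly convex pure lift. For kinetic minus potential energy, the condition is
that, for some such representation $\rho$, the inertia tensor and the negative part
of the potential grow along orbits no faster than $1+\|\rho(g)\|$. The potential
may oscillate, or tend to $+\infty$, arbitrarily fast.
\item For a compact group acting linearly, the convex lift can be defined on all of
$(\mathfrak g\,\circledS\,V)\times\mathbb R$, and no smaller dimension works in
general (Theorem \ref{linear} and Proposition \ref{sharp}).
\end{itemize}
A convex lift reproduces the given system at specified values of the new momentum,
and we make no claim about its other solutions. For noncompact groups its domain is
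in general a convex cone in the new velocities.

\paragraph{Plan of the paper.}
In \S2 we define pure lifts and relate their solutions and minimizers to those of
the original system. Nondegenerate lifts are treated in \S3. The analytic
ingredient, a convex extension theorem, is proved in \S4. In \S5 we apply it to
linear parameter spaces, with rigid, affine and elastic bodies as illustrations.
Finally, in \S6, we prove the general criterion and show that each of its
conditions can fail.

\section{Pure Lifts and Routh Reduction}

\paragraph{The basic ingredients.}
Representations are real and finite dimensional, and maps are smooth unless we say
otherwise. Let $G$ act on the left on a connected manifold $M$, and trivially on a
manifold $Q$, which may be a point. Write $y=(q,\dot q,\xi)$ for a point of the
vector bundle $E=TQ\times\mathfrak g$ over $Q$, and fix a fiber metric on $E$. A
function $l:E\times M\to\mathbb R$ determines the Lagrangians
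\[
L_{m_0}(g,q,\dot g,\dot q)=l(q,\dot q,g^{-1}\dot g,g^{-1}m_0),\qquad m_0\in M.
\]
We call $l$ {\bfi regular} if its Hessian along the fibers of $E$ is nondegenerate,
and {\bfi hyperregular} if its fiber derivative is a diffeomorphism for each $m$.
Throughout, {\bfi strictly convex} means that this Hessian is positive definite.

With $\xi=g^{-1}\dot g$ and $m=g^{-1}m_0$, the Euler--Lagrange equations for
$L_{m_0}$ are equivalent to
\begin{equation}\label{EP}
\frac{d}{dt}\frac{\partial l}{\partial\xi}
={\rm ad}^*_\xi\frac{\partial l}{\partial\xi}
+\frac{\partial l}{\partial m}\diamond m,\qquad
\dot m=-\xi m,\qquad
\frac{d}{dt}\frac{\partial l}{\partial\dot q}=\frac{\partial l}{\partial q}
\end{equation}
(see Gay-Balmaz and Tronci [2010]). Here $\xi m$ is the infinitesimal action, and
$\langle\beta\diamond m,\eta\rangle=-\langle\beta,\eta m\rangle$ for
$\beta\in T^*_mM$ and $\eta\in\mathfrak g$.

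Now let $W$ be a representation of $G$, and let $S=G\,\circledS\,W$, with product
$(g_1,x_1)(g_2,x_2)=(g_1g_2,x_1+g_1x_2)$. The body velocity of a curve $(g,x)$ is
$(\xi,v)=(g^{-1}\dot g,g^{-1}\dot x)$. A function $\tilde l(y,v)$ on an open set
$\mathcal D\subset E\times W$ thus defines an $S$--invariant Lagrangian $\tilde L$
on an open subset of $T(S\times Q)$. Writing $\nu=\partial\tilde l/\partial v$, its
reduced equations are
\begin{equation}\label{pure}
\frac{d}{dt}\frac{\partial\tilde l}{\partial\xi}
={\rm ad}^*_\xi\frac{\partial\tilde l}{\partial\xi}-v\diamond\nu,\qquad
\dot\nu=-\xi\nu,\qquad
\frac{d}{dt}\frac{\partial\tilde l}{\partial\dot q}
=\frac{\partial\tilde l}{\partial q}.
\end{equation}
The first two of these are (\ref{pure0}) for the Lie algebra
$\mathfrak g\,\circledS\,W$.

\paragraph{Pure lifts.}
We say that $\tilde l$ is a {\bfi pure lift} of $l$ if there are maps
$\lambda:M\to W^*$ and $c:M\to\mathbb R$ with the following property. For all $y$,
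$g$ and $m$, the function $v\mapsto\tilde l(y,v)-\langle g\lambda(m),v\rangle$ has
exactly one critical point $\sigma=\sigma(y,g,m)$, this point is nondegenerate, and
\begin{equation}\label{routh}
\tilde l(y,\sigma)-\langle g\lambda(m),\sigma\rangle=l(y,gm)+c(m).
\end{equation}
In other words, the Routhian of $\tilde L$ at momentum $\lambda(m_0)$ is $L_{m_0}$
plus a constant. The map $\sigma$ is smooth by the implicit function theorem.

The lift is {\bfi regular} if $\tilde l$ is regular on the bundle $E\times W\to Q$.
It is {\bfi convex} if the fibers of $\mathcal D\to Q$ are convex and $\tilde l$ is
strictly convex on them. In that case $\sigma$ is a global minimum point.

The next statement is Routh's classical procedure (see Marsden, Ratiu and Scheurle
[2000]) in the form that we need.

\begin{thm}\label{dyn}
Let $\tilde l$ be a pure lift of $l$ and fix $m_0\in M$. For a curve $(g,x,q)$ in
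$S\times Q$ with $(y,v)\in\mathcal D$, and with $m=g^{-1}m_0$, the following are
equivalent:
\begin{enumerate}
\item[{\bf i}] The curve satisfies the Euler--Lagrange equations for $\tilde L$,
with momentum $\partial\tilde L/\partial\dot x=\lambda(m_0)$.
\item[{\bf ii}] The pure equations (\ref{pure}) hold, and $\nu=g^{-1}\lambda(m_0)$
at one instant.
\item[{\bf iii}] The equations (\ref{EP}) hold, and $v=\sigma(y,g^{-1},m_0)$.
\item[{\bf iv}] The curve $(g,q)$ satisfies the Euler--Lagrange equations for
$L_{m_0}$, and $\dot x=g\,\sigma(y,g^{-1},m_0)$.
\end{enumerate}
If the lift is convex and $(g,q)$ minimizes the action of $L_{m_0}$ with fixed
endpoints, then the curve in {\bf iv} minimizes the action of $\tilde L$ with fixed
endpoints.
\end{thm}

\noindent{\bf Proof.\,} Since $\partial\tilde L/\partial\dot x=g\nu$, the
equivalences of {\bf i} with {\bf ii} and of {\bf iii} with {\bf iv} are the
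reduction statements recalled above. The equation $\dot\nu=-\xi\nu$ says that
$g\nu$ is constant. Hence both {\bf ii} and {\bf iii} imply that
$\nu=g^{-1}\lambda(m_0)$, or equivalently $v=\sigma(y,g^{-1},m_0)$, for all $t$.
Differentiate (\ref{routh}) with respect to $y$ and to $g$. As $\sigma$ is a
critical point, its derivatives do not contribute, and along the curve we get
\[
\frac{\partial\tilde l}{\partial y}=\frac{\partial l}{\partial y},\qquad
-v\diamond\nu=\frac{\partial l}{\partial m}\diamond m.
\]
These identities convert (\ref{pure}) into (\ref{EP}) and back.

For a convex lift, every curve in the domain of $\tilde L$ satisfies
\[
\int_{t_0}^{t_1}\tilde L\,dt\ \ge\ \int_{t_0}^{t_1}L_{m_0}\,dt+c(m_0)(t_1-t_0)
+\langle\lambda(m_0),x(t_1)-x(t_0)\rangle,
\]
with equality when $v=\sigma(y,g^{-1},m_0)$. The last two terms depend only on the
endpoints, and the final assertion follows. \quad$\blacksquare$

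\paragraph{The Legendre Transformation.}
The fiber derivative of a convex lift is a diffeomorphism onto an open set, on which
there is a Lie--Poisson Hamiltonian $\tilde h$ with positive definite fiber Hessian.
By (\ref{routh}), $\tilde h(p,g\lambda(m))=h(p,gm)-c(m)$, where
$p=\partial l/\partial y$ and $h$ is the usual Hamiltonian of (\ref{EP}). A convex
lift therefore also removes the degeneracy on the Hamiltonian side.

\section{Nondegenerate Lifts}

\paragraph{Linear parameter spaces.}
The degeneracy of (\ref{chmr}) disappears if one makes $a_0$ a {\it velocity}. This
is a doubling of variables in the spirit of Bateman [1931].

\begin{thm}\label{double}
Let $M=V^*$ be a representation, let $W=V\oplus V^*$, and put
\begin{equation}\label{dbl}
\tilde l(y,u,b)=l(y,b)+\langle b,u\rangle,\qquad (u,b)\in W.
\end{equation}
Then $\tilde l$ is a pure lift of $l$, with $\lambda(a)=(a,0)$ and $c=0$. It is
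regular, or hyperregular, if and only if $l$ is. Its equations (\ref{pure}) are
equivalent to (\ref{EP}) for $(y,b)$ together with $\dot w=-\xi w$, where
$w=u+\partial l/\partial a$.
\end{thm}

\noindent{\bf Proof.\,} The fiber derivative of $\tilde l$ is
$(y,u,b)\mapsto(\partial l/\partial y,b,w)$. It is a local, or global,
diffeomorphism exactly when $(y,b)\mapsto(\partial l/\partial y,b)$ is one. The
function $\tilde l-\langle a,u\rangle$ of $(u,b)$ has the single critical point
$b=a$, $u=-\partial l/\partial a$, which is nondegenerate and has critical value
$l(y,a)$. Finally $\nu=(b,w)$, so $\dot\nu=-\xi\nu$ gives the two advection
equations. Moreover,
\[
\langle v\diamond\nu,\eta\rangle=-\langle\eta b,u\rangle-\langle b,\eta w\rangle
=\langle\eta b,w-u\rangle
=-\left\langle\frac{\partial l}{\partial a}\diamond b,\eta\right\rangle,
\]
so the remaining equations agree as well. \quad$\blacksquare$

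\paragraph{General parameter manifolds.}
We say that $l$ is {\bfi invariant under the kernel} of a representation $\rho$ if
$l(y,gm)=l(y,m)$ whenever $\rho(g)={\rm Id}$. We shall use the following theorem of
Goto [1950] (see also Djokovi\'c [1976]): {\it a connected Lie group that has a
faithful representation has one whose image is closed in the general linear group.}
A closed submanifold will mean an embedded submanifold that is closed as a subset.

\begin{lem}\label{embed}
Let $G$ be connected, let $l$ be invariant under the kernel of $\rho$, and let
$f:M\to\mathbb R$ be locally bounded. Then there are a Euclidean space $V^*$ carrying
a representation of $G$, a closed connected invariant submanifold
$\hat M\subset V^*$, a surjective submersion $j:G\times M\to\hat M$, and a function
$\hat l$ on $E\times\hat M$, such that
\[
j(g,m)=g\,j(e,m),\qquad \hat l(y,j(g,m))=l(y,gm),
\]
and $|j(g,m)|\ge\max\{\|\rho(g)\|,f(m)\}$. Every pure lift of $\hat l$ is a pure
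lift of $l$.
\end{lem}

\noindent{\bf Proof.\,} Let $K=\ker\rho$, let $\rho_1$ be a faithful representation
of $G/K$ with closed image, and put $\tau=\rho\oplus\rho_1\oplus(\det\rho_1)^{-1}$.
Then $\tau$ embeds $G/K$ as a closed submanifold of a space of matrices. Choose a
proper embedding $\iota:M\to\mathbb R^d$ with $|\iota|\ge f$, which can be arranged
by appending one coordinate. Set $j(g,m)=(\tau(g),\iota(m))$, and let $G$ act by left
multiplication on the matrices and trivially on $\mathbb R^d$. The image $\hat M$ is
diffeomorphic to $(G/K)\times M$. Since $K$ is normal, $l(y,gm)$ depends on $g$ only
through $gK$, so $\hat l$ is well defined. Given a lift of $\hat l$, compose its maps
$\lambda$ and $c$ with $j(e,\cdot)$ to obtain (\ref{routh}) for $l$.
\quad$\blacksquare$

\begin{thm}\label{regthm}
Let $G$ be connected and $l$ regular. The following are equivalent:
\begin{enumerate}
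\item[{\bf i}] $l$ has a regular pure lift.
\item[{\bf ii}] $l$ has a pure lift.
\item[{\bf iii}] $l$ is invariant under the kernel of some representation of $G$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof.\,} Clearly {\bf i} implies {\bf ii}. If $g$ acts trivially on
$W^*$, the left side of (\ref{routh}) is the same for $g$ as for $e$, so {\bf ii}
implies {\bf iii}. Assuming {\bf iii}, take $\hat l$ from Lemma \ref{embed}, extend it
smoothly to $E\times V^*$, and form (\ref{dbl}). The open set on which this function
is regular contains all points with $b\in\hat M$. Its restriction to that set is a
regular lift of $\hat l$, and hence of $l$. \quad$\blacksquare$

\section{A Convex Extension Theorem}

The Lagrangian (\ref{dbl}) is indefinite, so convexity requires a different
construction. No group enters this section, and $E$ may be any vector bundle over
$Q$ with a fiber metric.

\paragraph{Tame Lagrangians.}
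The symbols $C(q)$ and $C(q,m)$ will denote locally bounded functions of the
indicated variables; they never depend on the velocity. Put
\[
\Lambda(y,m)=\left(1+|y|^2+l(y,m)^2\right)^{1/2}.
\]
We call $l$ {\bfi tame} if, in local coordinates on $M$,
\begin{equation}\label{tame}
\left|\frac{\partial l}{\partial m}\right|\le C(q,m)\Lambda,\qquad
\frac{\partial^2l}{\partial m^2}\le C(q,m)\Lambda\,{\rm Id}.
\end{equation}
The first inequality is the familiar Tonelli--Morrey growth condition, and the second
is one-sided. By the chain rule, the pair is preserved by smooth substitutions in
$m$. Every strictly convex $l$ that is a polynomial of degree two in the velocity is
tame, since then $\Lambda$ is locally comparable to $1+|y|^2$.

Fix $m_*\in M$ and write $\Lambda_*(y)=\Lambda(y,m_*)$. If $l$ is tame, then
$|\partial\log\Lambda/\partial m|\le C(q,m)$. As $M$ is connected, it follows that
\begin{equation}\label{compare}
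C(q,m)^{-1}\Lambda_*(y)\le\Lambda(y,m)\le C(q,m)\Lambda_*(y).
\end{equation}
We also note that any $C(q,m)$ is dominated by a product $C_1(q)C_2(m)$. Indeed, take
proper nonnegative functions $\alpha$ on $Q$ and $\beta$ on $M$, and let $\omega(t)$
be the supremum of $1+|C|$ over $\alpha,\beta\le t$. Then
$C\le\omega(\alpha)\,\omega(\beta)$.

\paragraph{The excess of a convex function.}
Let $\psi(z)=(1+|z|^2)^{1/2}-1$. This function is strictly convex and comparable to
$\min\{|z|,|z|^2\}$, and $\psi(z)\le|z|$. For a strictly convex function $f$ on a
convex open set, possibly depending smoothly on parameters, the {\bfi excess} is
$f(z)-f(z_0)-\langle df(z_0),z-z_0\rangle$. It has two properties that we use
repeatedly.
\begin{enumerate}
\item[{\bf E1}] The excess is at least $\kappa\psi(z-z_0)$, with $\kappa>0$ uniform for
$z_0$ and the parameters in compact sets. Near $z_0$ this is Taylor's formula, and
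farther away it follows from convexity along rays from $z_0$.
\item[{\bf E2}] If $f$ is defined on the whole space, the excess is at least
$\kappa>0$ when $|z_0-z|\ge1$, uniformly for $z$ and the parameters in compact sets.
Indeed, for $z_0=z+t\zeta$ with $|\zeta|=1$, its $t$ derivative is
$t\,d^2f(z_0)(\zeta,\zeta)>0$.
\end{enumerate}

\paragraph{Smoothing.}
A continuous function on an open subset $\mathcal D$ of a vector bundle is {\bfi
strongly convex} if near each point, in a bundle chart, it remains convex along the
fibers after subtracting $\kappa|z|^2$ for some $\kappa>0$. The next lemma is a
version with parameters of the smoothing method of Richberg [1968] and Greene and Wu
[1979], using the regularized maximum as in Demailly [2012].

\begin{lem}\label{smooth}
Let $\Phi$ be strongly convex on $\mathcal D$ and smooth near a closed subset
$\Sigma$. Then some smooth, strictly convex function on $\mathcal D$ equals $\Phi$
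near $\Sigma$.
\end{lem}

\noindent{\bf Proof.\,} Choose open sets with
$\Sigma\subset O_0'\subset\overline{O_0'}\subset O_0$ such that $\Phi$ is smooth near
$\overline{O_0}$, and put $f_0=\Phi$ and $\eta_0=0$. Cover $\mathcal D\setminus O_0'$
by balls $O_j'$, $j\ge1$, in bundle charts. We do this so that slightly larger balls
$O_j$ form a locally finite family, have compact closures in
$\mathcal D\setminus\Sigma$, and are small enough that $\Phi-\kappa_j|z|^2$ is convex
along the fibers near $\overline{O_j}$.

Mollification preserves this last property. Add to a mollification of $\Phi$ a
$C^2$--small function that is positive on $\overline{O_j'}$ and negative on
$\partial O_j$. If the mollifier is narrow enough, we obtain a smooth, strictly convex
$f_j$ near $\overline{O_j}$ and a number $\eta_j>0$ with
\[
f_j-\eta_j>\Phi\ \mbox{ on }\overline{O_j'},\qquad
f_j+\eta_j<\Phi\ \mbox{ on }\partial O_j.
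\]
Let $t_0=0$, and let $t_j$, $j\ge1$, be independent variables with smooth probability
densities supported in $[-\eta_j,\eta_j]$. Define $\tilde\Phi(z)$ to be the mean value
of $\max\{f_j(z)+t_j: z\in O_j\}$.

If $z\in\partial O_j$ with $j\ge0$, then $z\in O_k'$ for some $k\ne j$, and
$f_j+\eta_j<f_k-\eta_k$ at $z$. The index $j$ can therefore be dropped near $z$, so
$\tilde\Phi$ is locally given by a fixed finite set of indices. It is then a smooth
function of the $f_j$, by convolution; if the index $0$ occurs, write it as $f_0$ plus
a function of the differences $f_j-f_0$. It is strictly convex because all the
functions being averaged are strongly convex with a common constant. Near $\Sigma$
only the index $0$ occurs. \quad$\blacksquare$

\paragraph{The extension.}
Suppose that $W$ is a space of functions of the parameter. The function
$\sup_a[l(y,a)+v(a)]$ is convex in $(y,v)$ and is the natural candidate for a lift,
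but in general it is neither smooth nor strictly convex. We shall bend its tangent
planes upward before taking the supremum. Supporting a nonconvex function by curved
ones, as in Step 1 below, goes back to Rockafellar [1974]. Related convex extension
theorems are due to Ghomi [2001], Yan [2014], and Azagra and Mudarra [2019]; the
difficulty here is to keep the Hessian positive when the data are given on a
noncompact, nonconvex set.

\begin{prop}\label{core}
Let $M$ be a closed connected submanifold of a Euclidean space $V^*$, and let
$l:E\times M\to\mathbb R$ be strictly convex and tame. Let $\varphi\ge0$ be strictly
convex on $V^*$, and let $W$ be a finite dimensional space of smooth functions on
$V^*$ containing $\varphi$ and the space $V$ of linear functions. Let
$\mathcal C\subset W$ be an open convex set containing $u-s\varphi$ for all $u\in V$
and $s>0$, and put $\mathcal D=E\times\mathcal C$. Assume that
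\begin{enumerate}
\item[{\bf a}] $l(y,a)\le C(q)\Lambda_*(y)(1+\varphi(a))$;
\item[{\bf b}] $l(y,a)+v(a)\to-\infty$ as $a\to\infty$ in $M$, uniformly for $(y,v)$ in
compact subsets of $\mathcal D$.
\end{enumerate}
Then there is a smooth, strictly convex $\tilde l$ on $\mathcal D$ such that
\begin{equation}\label{minformula}
l(y,a)=\min_{v\in\mathcal C}\,[\,\tilde l(y,v)-v(a)\,]
\qquad\mbox{for all }(y,a)\in E\times M.
\end{equation}
\end{prop}

\noindent{\bf Proof.\,} Fix a norm on $W$ given by an inner product. We write
\begin{align*}
A(b,a)&=\varphi(b)-\varphi(a)-\langle d\varphi(a),b-a\rangle,\\
B_a(y',y)&=l(y',a)-l(y,a)
-\left\langle\frac{\partial l}{\partial y}(y,a),y'-y\right\rangle
\end{align*}
for the two excesses. Points that are compared always lie over the same $q$, and
$\partial l/\partial y$ is the fiber derivative. The positive constants $C$ and
$\kappa$ may depend on the compact set under discussion.

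\medskip
\noindent{\it Step 1: supporting functions.} Let $p(y,a)\in V$ be
$\partial l/\partial a$ composed with the orthogonal projection onto $T_aM$. We claim
that there is a smooth $\gamma(q,a)\ge1$ such that $s=\gamma(q,a)\Lambda_*(y)$
satisfies $|p|\le s$ and
\begin{equation}\label{support}
l(y,b)-l(y,a)-\langle p,b-a\rangle\le\tfrac12\,s\,A(b,a)
\qquad\mbox{for all }b\in M.
\end{equation}
By a partition of unity, it suffices to find a constant $\gamma$ for $(q,a)$ in a
compact set. There $|p|\le C\Lambda_*$, by (\ref{tame}) and (\ref{compare}). In a chart
of $M$, the left side of (\ref{support}) vanishes to first order at $b=a$ and has
Hessian at most $C\Lambda_*$. For a suitable $\delta>0$ and $|b-a|\le\delta$, it is
thus at most $C\Lambda_*|b-a|^2$, while $A(b,a)\ge\kappa|b-a|^2$. For $|b-a|\ge\delta$
it is at most $C\Lambda_*(1+|b|+\varphi(b))$, by {\bf a}. In this range {\bf E1} gives
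$A(b,a)\ge\kappa(1+|b|)$, and also $\varphi(b)\le A(b,a)+C(1+|b|)$. This proves the
claim.

Now define
\[
\sigma(y,a)=-p+s\,d\varphi(a)-s\varphi\in\mathcal C.
\]
As a function on $V^*$, it satisfies
$\sigma(b)-\sigma(a)=-\langle p,b-a\rangle-sA(b,a)$. Hence
\begin{equation}\label{touch}
l(y,b)+\sigma(b)\le l(y,a)+\sigma(a)-\tfrac12\,s\,A(b,a)
\qquad\mbox{for all }b\in M.
\end{equation}

\medskip
\noindent{\it Step 2: the gap above the tangent planes.} Let $N=E\times M$. For
$n=(y,a)\in N$ put
\[
\zeta(n)=(y,\sigma)\in\mathcal D,\qquad F(n)=l(y,a)+\sigma(a),
\]
where $\sigma=\sigma(y,a)$, and define an affine function on $E_q\times W$ by
\[
T_n(y',v)=l(y',a)+v(a)-B_a(y',y).
\]
Then $T_n(\zeta(n))=F(n)$. For $n'=(y',a')$, inequality (\ref{touch}) at $n'$ gives
\begin{equation}\label{gap}
F(n')-T_n(\zeta(n'))\ \ge\ \Delta(n,n'):=\tfrac12\,s(n')A(a,a')+B_a(y',y).
\end{equation}
We claim that, for $n$ in a compact set and all $n'$,
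\begin{equation}\label{gap2}
\Delta(n,n')\ge\kappa\,\psi(\zeta(n')-\zeta(n)).
\end{equation}
Observe that $|\zeta(n')|\le Cs(n')(1+|d\varphi(a')|)$. There are three cases.

First let $|a'-a|\ge1$. For every $b\in V^*$,
\[
A(a,a')\ge A(a,a')-A(b,a')=\varphi(a)-\varphi(b)+\langle d\varphi(a'),b-a\rangle.
\]
Maximizing over $|b-a|=1$ gives $A(a,a')\ge|d\varphi(a')|-C$. Since also
$A(a,a')\ge\kappa$ by {\bf E2}, we get $A(a,a')\ge\kappa(1+|d\varphi(a')|)$. Thus
$\Delta\ge\kappa(1+|\zeta(n')|)$, which implies (\ref{gap2}).

Next let $|a'-a|\le1$ and $|y'-y|\ge1$. Then $1+|\zeta(n')|\le C\Lambda_*(y')$. By
{\bf E1} we have $B_a(y',y)\ge\kappa(1+|y'|)$, and by definition
$|l(y',a)|\le B_a(y',y)+C(1+|y'|)$. Together with (\ref{compare}) this gives
$\Delta\ge\kappa\Lambda_*(y')$, and (\ref{gap2}) follows again.

In the remaining case $n'$ lies in a compact set, on which $\zeta$ is Lipschitz, and
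\begin{equation}\label{gap3}
\Delta(n,n')\ge\kappa\left(|a-a'|^2+|y-y'|^2\right).
\end{equation}
So the claim holds. By a partition of unity we may now choose a smooth $\epsilon>0$ on
$N$ such that
\begin{equation}\label{eps}
\epsilon(n)\,\psi(\zeta(n')-\zeta(n))\le\tfrac12\Delta(n,n'),\qquad
\lim_{n\to\infty}\epsilon(n)(1+|\zeta(n)|)=0.
\end{equation}

\medskip
\noindent{\it Step 3: the envelope.} For $z\in\mathcal D$ put
\[
P_n(z)=T_n(z)+\epsilon(n)\psi(z-\zeta(n)),\qquad \Phi(z)=\sup_nP_n(z).
\]
By (\ref{gap}) and (\ref{eps}),
\begin{equation}\label{peak}
P_n(\zeta(n'))\le F(n')-\tfrac12\Delta(n,n').
\end{equation}
Therefore
\begin{equation}\label{env}
\Phi(y,v)\ge P_{(y,a)}(y,v)\ge l(y,a)+v(a),
\end{equation}
with equality throughout when $v=\sigma(y,a)$.

Let $z=(y',v)$ range over a compact subset of $\mathcal D$. We show that the supremum
is attained, and only for $n$ in a fixed compact subset of $N$. By {\bf b} there is a
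compact $M_1\subset M$, containing the base point $m_*$, such that for $a\notin M_1$
\[
T_{(y,a)}(z)\le l(y',a)+v(a)\le P_{(y',m_*)}(z)-1.
\]
If $a\in M_1$ and $|y-y'|\ge1$, then {\bf E2} gives
$T_{(y,a)}(z)\le P_{(y',a)}(z)-\kappa$. By (\ref{eps}), $P_n(z)-T_n(z)\to0$ uniformly
as $n\to\infty$. Thus every $n$ outside some compact set does worse, by a fixed
amount, than a point inside it, as asserted.

It follows that $\Phi$ is locally the maximum of a compact family of smooth, strictly
convex functions. So it is finite, continuous and strongly convex. Since $n'$ is a
maximum point for $z=\zeta(n')$, it also follows that $\zeta:N\to\mathcal D$ is proper.
Hence $\Sigma=\zeta(N)$ is closed in $\mathcal D$.

By (\ref{peak}) and (\ref{gap3}), the maximum of $n\mapsto P_n(\zeta(n'))$ is attained
only at $n'$ and is nondegenerate. By compactness, the maximum points for $z$ near
$\zeta(n')$ are near $n'$. The implicit function theorem, with $q$ among the
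parameters, shows that there is only one and that it depends smoothly on $z$. Thus
$\Phi$ is smooth near $\Sigma$.

\medskip
\noindent{\it Step 4: smoothing.} Lemma \ref{smooth} gives a smooth, strictly convex
$\tilde l$ that equals $\Phi$ near $\Sigma$. By (\ref{env}), the function
$v\mapsto\tilde l(y,v)-v(a)$ has a local minimum at $\sigma(y,a)$, with value $l(y,a)$.
As $\mathcal C$ is convex, the minimum is global. \quad$\blacksquare$

\section{Convex Lifts for Linear Parameter Spaces}

\paragraph{The set up.}
Let $V^*$ be a representation of $G$ with any Euclidean norm. Then $G$ acts on
functions on $V^*$ by $(gv)(a)=v(g^{-1}a)$. If $W$ is an invariant space of such
functions, the evaluation map
\[
\lambda:V^*\to W^*,\qquad \langle\lambda(a),v\rangle=v(a),
\]
is equivariant, and (\ref{minformula}) says precisely that $\tilde l$ is a convex lift
with $c=0$. For instance, if $W=V\oplus S^2V$ consists of the linear and quadratic
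forms, then $\lambda(a)=(a,a\otimes a)$.

\begin{thm}\label{linear}
Let $M$ be $V^*$, or any closed connected invariant submanifold of it, and let $l$ be
strictly convex and tame.
\begin{enumerate}
\item[{\bf i}] Suppose that $l(y,a)\le C(q)\Lambda_*(y)(1+|a|)^r$, and let $k\ge1$ be an
integer with $r<2k$. Let $W$ be spanned by the homogeneous polynomials of degrees $1$,
$2$ and $2k$, and let $\mathcal C$ be the invariant cone of those $v\in W$ whose part of
degree $2k$ is negative away from the origin. Then $l$ has a convex lift defined on
$E\times\mathcal C$.
\item[{\bf ii}] If $G$ is compact, then with no growth assumption $l$ has a convex lift
defined on all of $E\times W$, where $W=V\oplus\mathbb R$ and $G$ acts trivially on
$\mathbb R$.
\end{enumerate}
In both cases $\lambda$ is an equivariant embedding.
\end{thm}

\noindent{\bf Proof.\,} For {\bf i}, take $\varphi(a)=|a|^2+|a|^{2k}$. The cone
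$\mathcal C$ is open and convex and contains every $u-s\varphi$. On a compact subset of
it, $v(a)\le C-\kappa|a|^{2k}$. Thus {\bf a} and {\bf b} of Proposition \ref{core} hold.

For {\bf ii}, take the norm to be invariant. By (\ref{compare}) and the remark after it,
$l\le C_1(q)C_2(a)\Lambda_*(y)$. Choose a smooth $\Theta>0$ on $[0,\infty)$ with
$\Theta'>0$ and $\Theta''\ge0$, growing so fast that $\varphi(a)=\Theta(|a|^2)$
dominates $C_2$ on $M$. Then $\varphi$ is invariant and strictly convex, and
$|a|\le C(1+\varphi(a))$. Put $W=V\oplus\mathbb R\varphi$. The Lagrangian $l-\varphi^2$
is strictly convex and tame, and it satisfies {\bf a} and {\bf b} with $\mathcal C=W$.
Since $\varphi$ is invariant, Proposition \ref{core} gives a convex lift of $l$ with
$c=-\varphi^2$. \quad$\blacksquare$
\medskip

The extra dimension in {\bf ii} cannot be saved, even by changing $W$ or by giving up
equivariance.

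\begin{prop}\label{sharp}
Let $G$ be compact, of positive dimension, and let $M=V^*$ be a nontrivial irreducible
orthogonal representation. Fix $a_1\ne0$, let $Q$ be a point, and put
$l(\xi,a)=\frac12(1+|a-a_1|^2)|\xi|^2$. Then every convex lift of $l$ has
$\dim W\ge\dim V+1$.
\end{prop}

\noindent{\bf Proof.\,} Let $\Psi_\xi(\nu)=\min_v[\tilde l(\xi,v)-\langle\nu,v\rangle]$,
on the open set where the minimum is attained. This function is smooth, with negative
definite Hessian, and $\Psi_\xi(g\lambda(a))=l(\xi,ga)+c(a)$. Subtracting the same
equation for $\xi=0$, we see that each function $|a-ga_1|^2$ is a smooth function of
$\lambda(a)$. A vector in the kernel of $d\lambda$ is therefore orthogonal to all the
vectors $ga_1-a_1$. These span a nonzero invariant subspace, which must be $V^*$. So
$\lambda$ is an immersion.

If $\dim W=\dim V$, we can use $\nu=\lambda(a)$ as coordinates near $a_1$. In these
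coordinates $l(\xi,\cdot)+c$ has negative definite Hessian for every $\xi$. But
$|a-a_1|^2$ has a nondegenerate minimum at $a_1$, so that Hessian is positive definite
there for large $\xi$. This is a contradiction. \quad$\blacksquare$

\paragraph{The Heavy Top.}
For $l=\frac12\mathbb I\boldsymbol\Omega\cdot\boldsymbol\Omega
-\boldsymbol\chi\cdot\boldsymbol\Gamma$, the classical Kaluza--Klein Lagrangian
\[
\tilde l=\tfrac12\mathbb I\boldsymbol\Omega\cdot\boldsymbol\Omega
+\tfrac12|\mathbf v-\boldsymbol\chi|^2
\]
on $\mathfrak{se}(3)$ is a convex lift, with $\lambda$ the identity and
$c=-\frac12|\boldsymbol\Gamma|^2$. Theorem \ref{linear} gives a convex lift on
$\mathfrak{se}(3)\times\mathbb R$ for an arbitrary potential $U(\boldsymbol\Gamma)$ and
an arbitrary positive definite inertia tensor $\mathbb I(\boldsymbol\Gamma)$. By
Proposition \ref{sharp}, six dimensions do not always suffice.

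\paragraph{Affine Bodies.}
For an incompressible body undergoing homogeneous deformations $g\in SL(3)$, the
advected parameter $a=g^Tg$ lies in the manifold $M$ of positive definite symmetric
matrices of determinant one. The Lagrangian is
$l=\frac12{\rm tr}(\xi^Ta\,\xi J)-U(a)$, with $J$ positive definite. Here the group is
not compact and the inertia is unbounded. If $U$ is bounded below, Theorem \ref{linear}
applies with $r=k=1$, so it is enough to adjoin $a\otimes a$.

\paragraph{Continuum Theories.}
Since Proposition \ref{core} allows a base point $q$, it can also be applied to a
Lagrangian density. Let $V^*$ be a space of tensor densities, regarded as a
representation of $GL^+(d)$, and let $M\subset V^*$ be a closed connected invariant
submanifold. For a velocity field $u$ and a field $a:\mathbb T^d\to M$ on the torus, the
Lie derivative is $\pounds_ua=u\cdot\nabla a-(\nabla u)a$, where the matrix $\nabla u$
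acts through the representation. The right invariant Euler--Poincar\'e equations of
$\int\ell(x,u,a)\,dx$ are
\begin{equation}\label{cont}
(\partial_t+\pounds_u)\frac{\partial\ell}{\partial u}
=\frac{\partial\ell}{\partial a}\diamond a,\qquad(\partial_t+\pounds_u)a=0,
\end{equation}
where $\int(\beta\diamond a)\cdot\eta\,dx=-\int\langle\beta,\pounds_\eta a\rangle\,dx$
(Holm, Marsden and Ratiu [1998]). On the semidirect product of the vector fields with
the $W$--valued densities, the pure equations of $\int\tilde\ell(x,u,v)\,dx$ are
\begin{equation}\label{contpure}
(\partial_t+\pounds_u)\frac{\partial\tilde\ell}{\partial u}=-v\diamond\nu,\qquad
(\partial_t+\pounds_u)\nu=0,\qquad\nu=\frac{\partial\tilde\ell}{\partial v}.
\end{equation}

\begin{cor}
Let $\ell$ satisfy the hypotheses of Theorem \ref{linear}\,{\bf i}, with
$E=T\mathbb T^d$. Then there is a density $\tilde\ell$, strictly convex in
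$(u,v)\in\mathbb R^d\times\mathcal C$, such that the smooth solutions of (\ref{cont})
correspond one to one to the smooth solutions of (\ref{contpure}) for which $\nu$
initially takes values in $\lambda(M)$. The correspondence keeps $u$ and sets
$\nu=\lambda(a)$.
\end{cor}

\noindent{\bf Proof.\,} Take $\tilde\ell$ from Proposition \ref{core}, with the same
choices as before. By equivariance, $\pounds_\eta\lambda(a)=d\lambda(a)\pounds_\eta a$
for every vector field $\eta$. So $\lambda(a)$ is advected when $a$ is. By uniqueness
for the linear transport equation, the relation $\nu=\lambda(a)$ holds for all time if
it holds initially. This relation is equivalent to $v=\sigma(x,u,a)$. Differentiating
(\ref{minformula}) then gives $\partial\tilde\ell/\partial u=\partial\ell/\partial u$
and
\[
\left\langle\frac{\partial\ell}{\partial a},\pounds_\eta a\right\rangle
=-\langle\pounds_\eta\nu,v\rangle.
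\]
Thus the two momentum equations coincide. \quad$\blacksquare$
\medskip

For example, the deformation gradient $\mathbf F$ and the density $\varrho$ of an
elastic body lie in $M=\{\varrho\det\mathbf F=1,\ \varrho>0\}$, and
$\ell=\frac12\varrho|u|^2-\varrho\,\mathcal E(\mathbf F)$. The corollary applies, with
$k=1$, to {\it every} smooth stored energy $\mathcal E\ge0$, polyconvex or not. We do
not claim that (\ref{contpure}) is a system of conservation laws, so nothing is implied
about hyperbolicity.

\section{The Criterion for a Convex Lift}

We can now treat an arbitrary parameter manifold. The conditions used so far turn out to
be forced by convexity.

\begin{thm}\label{main}
Let a connected Lie group $G$ act on a connected manifold $M$, and let
$l:E\times M\to\mathbb R$ be strictly convex. The following are equivalent:
\begin{enumerate}
\item[{\bf i}] $l$ has a convex pure lift.
\item[{\bf ii}] $l$ is tame, and there is a representation $\rho$ of $G$ such that $l$
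is invariant under the kernel of $\rho$ and, for all $y$, $g$ and $m$,
\begin{equation}\label{growth}
l(y,gm)\le C(q,m)\,\Lambda(y,m)\,(1+\|\rho(g)\|).
\end{equation}
\end{enumerate}
\end{thm}

\noindent{\bf Proof.\,} Assume {\bf ii}. By (\ref{compare}) and the remark after it, the
right side of (\ref{growth}) is at most $C_1(q)C_2(m)\Lambda_*(y)(1+\|\rho(g)\|)$. Apply
Lemma \ref{embed} with $f=C_2$, and take $j(e,m_*)$ as the base point of $\hat M$. Then
\[
\hat l(y,a)\le C_1(q)\Lambda_*(y)(1+|a|)^2\qquad\mbox{for }a\in\hat M.
\]
Using local sections of $j$, we see that $\hat l$ is locally obtained from $l$ by a
smooth substitution in the parameter. It is therefore strictly convex and tame. Theorem
\ref{linear}\,{\bf i}, with $r=k=2$, gives a convex lift of $\hat l$, and hence of $l$.

Conversely, assume {\bf i}, and let $\rho$ be the representation on $W^*$. Invariance
under its kernel follows from (\ref{routh}), as in Theorem \ref{regthm}. Write
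$\sigma(y,m)=\sigma(y,e,m)$. The key estimate is
\begin{equation}\label{sigmabound}
|\sigma(y,m)|\le C(q,m)\Lambda(y,m).
\end{equation}
To prove it, let $0$ be the zero vector of $E_q$, and compare the points
$z=(y,\sigma(y,m))$ and $z_0=(0,\sigma(0,m))$. The second of these depends continuously
on $(q,m)$. By (\ref{routh}), the fiber derivative of $\tilde l$ at $z_0$ is
$(\frac{\partial l}{\partial y}(0,m),\lambda(m))$. The excess of $\tilde l$ at $z$ over
its tangent plane at $z_0$ is therefore
\[
l(y,m)-l(0,m)-\left\langle\frac{\partial l}{\partial y}(0,m),y\right\rangle
\le C(q,m)\Lambda(y,m).
\]
By {\bf E1} this excess is at least $\kappa\psi(z-z_0)$, with $\kappa$ locally uniform in
$(q,m)$. This gives (\ref{sigmabound}).

Now use $v=\sigma(y,m)$ as a competitor in the minimum problem for $(y,g,m')$. We obtain
\begin{equation}\label{compete}
l(y,gm')+c(m')\le l(y,m)+c(m)+\langle\lambda(m)-g\lambda(m'),\sigma(y,m)\rangle.
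\end{equation}
With $m'=m$, this and (\ref{sigmabound}) give (\ref{growth}). With $g=e$, it says that
\[
m'\longmapsto l(y,m')+c(m')+\langle\lambda(m'),\sigma(y,m)\rangle
\]
has a maximum at $m'=m$. Its first derivative vanishes there and its Hessian is negative
semidefinite. In view of (\ref{sigmabound}), these two statements give (\ref{tame}).
\quad$\blacksquare$

\begin{cor}\label{mech}
Let $G$ and $M$ be connected, and let $l=\frac12\mathbb I(q,m)(y,y)-U(q,m)$ with
$\mathbb I$ positive definite. Then $l$ has a convex pure lift if and only if, for some
representation $\rho$, the functions $\mathbb I$ and $U$ are invariant under the kernel
of $\rho$ and
\[
\|\mathbb I(q,gm)\|+\max\{-U(q,gm),0\}\le C(q,m)(1+\|\rho(g)\|).
\]
\end{cor}

\noindent{\bf Proof.\,} Such an $l$ is tame, and $\Lambda$ is locally comparable to
$1+|y|^2$. So the stated bound implies (\ref{growth}). For the converse, put $y=0$ in
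(\ref{growth}), and then let $|y|\to\infty$. \quad$\blacksquare$

\paragraph{Examples.}
If $M=G$, then $L_e$ is a completely arbitrary Lagrangian on $T(G\times Q)$. Thus every
Lagrangian of the form kinetic minus potential energy on a compact connected Lie group,
with no symmetry at all, is the Routh reduction of a strictly convex invariant one. The
same choice $M=G$, with $Q$ a point, shows that each condition in Theorem \ref{main} can
fail.
\begin{itemize}
\item On the circle, $l=\xi^2+(1-\cos\theta)\xi^4$ is strictly convex and superlinear. At
$\theta=0$ we have $\partial^2l/\partial\theta^2=\xi^4$, while $\Lambda$ is comparable to
$1+\xi^2$. So $l$ is not tame. It has a regular lift but no convex one.
\item Every representation of $\mathbb R$ is bounded by an exponential, and
$x\mapsto{\rm diag}(e^{kx},e^{-kx})$ is faithful for $k>0$. Hence $\frac12\xi^2-U(x)$ has
a convex lift if and only if $U(x)\ge-Ce^{k|x|}$ for some $C$ and $k$. This holds for
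$U=e^{x^2}$ and for $U=\sin e^{x^2}$, and fails for $U=-e^{x^2}$.
\item Every representation of the universal cover of $SL(2,\mathbb R)$ is trivial on an
infinite discrete central subgroup. So $\frac12|\xi|^2-U$ has no pure lift at all if $U$
is nonzero and has compact support.
\end{itemize}

\paragraph{Remark on superlinear lifts.}
One cannot in general ask for more than convexity. Suppose that a convex lift is defined
on all of $E\times W$ and is superlinear on the fibers, as a positive definite quadratic
one is. Then its excess is superlinear, and (\ref{sigmabound}) improves to
$|\sigma|=o(\Lambda)$ as $|y|\to\infty$. For $l$ as in Corollary \ref{mech},
(\ref{compete}) then gives $\mathbb I(q,gm)\le\mathbb I(q,m)$ for all $g$ and $m$. Hence
the inertia tensor is constant along orbits.

\paragraph{Remark on other extensions.}
One might replace $S$ by an arbitrary finite dimensional extension of $G$, with kernel
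$H$. After choosing a linear splitting of its Lie algebra, $W$ is replaced by
$\mathfrak h$, and $\lambda$ takes values in the $H$--fixed part of $\mathfrak h^*$, which
is a representation of $G$. Since the Routhian depends on the splitting, one should then
require (\ref{routh}) only up to terms linear in the velocity. For Lagrangians that are
even in the velocity, including those of Corollary \ref{mech}, this gains nothing.
Linear terms do not change the excess, so (\ref{sigmabound}) still holds. They cancel
when (\ref{routh}) and (\ref{compete}) are averaged over $\pm y$, and condition {\bf ii}
follows as before. For such Lagrangians, therefore, if any finite dimensional extension
of $G$ carries a convex lift, then a semidirect product with a vector space already does.

\section*{References}
\begin{description}

\item Azagra, D. and C. Mudarra [2019] Global geometry and $C^1$ convex extensions of
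1-jets, {\it Anal. PDE\/} {\bf 12}, 1065--1099.

\item Ball, J.M. [1977] Convexity conditions and existence theorems in nonlinear
elasticity, {\it Arch. Rat. Mech. An.\/} {\bf 63}, 337--403.

\item Bateman, H. [1931] On dissipative systems and related variational principles,
{\it Phys. Rev.\/} {\bf 38}, 815--819.

\item Bravo-Doddoli, A., E. Le Donne, and N. Paddeu [2022] Symplectic reduction of the
sub-Riemannian geodesic flow for metabelian nilpotent groups, arXiv:2211.05846.

\item Brenier, Y. [2004] Hydrodynamic structure of the augmented Born--Infeld equations,
{\it Arch. Rat. Mech. An.\/} {\bf 172}, 65--91.

\item Cendra, H., D.D. Holm, J.E. Marsden, and T.S. Ratiu [1998] Lagrangian reduction, the
Euler--Poincar\'e equations, and semidirect products, {\it Amer. Math. Soc. Transl.\/}
{\bf 186}, 1--25; arXiv:chao-dyn/9906004.

\item Cendra, H., J.E. Marsden, and T.S. Ratiu [2001] Lagrangian reduction by stages,
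{\it Mem. Amer. Math. Soc.\/} {\bf 152}, no. 722.

\item Demailly, J.-P. [2012] {\it Complex Analytic and Differential Geometry\/}, online
book, Chapter I.

\item Demoulini, S., D.M.A. Stuart, and A.E. Tzavaras [2001] A variational approximation
scheme for three-dimensional elastodynamics with polyconvex energy, {\it Arch. Rat. Mech.
An.\/} {\bf 157}, 325--344.

\item Djokovi\'c, D.\v{Z}. [1976] A closure theorem for analytic subgroups of real Lie
groups, {\it Canad. Math. Bull.\/} {\bf 19}, 435--439.

\item Eisenhart, L.P. [1928] Dynamical trajectories and geodesics, {\it Ann. Math.\/}
{\bf 30}, 591--606.

\item Gay-Balmaz, F. and T.S. Ratiu [2009] The geometric structure of complex fluids,
{\it Adv. Appl. Math.\/} {\bf 42}, 176--275.

\item Gay-Balmaz, F. and C. Tronci [2010] Reduction theory for symmetry breaking with
applications to nematic systems, {\it Physica D\/} {\bf 239}, 1929--1947.

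\item Ghomi, M. [2001] Strictly convex submanifolds and hypersurfaces of positive
curvature, {\it J. Diff. Geom.\/} {\bf 57}, 239--271.

\item Goto, M. [1950] Faithful representations of Lie groups II, {\it Nagoya Math. J.\/}
{\bf 1}, 91--107.

\item Greene, R.E. and H. Wu [1979] $C^\infty$ approximations of convex, subharmonic, and
plurisubharmonic functions, {\it Ann. Sci. \'Ecole Norm. Sup.\/} {\bf 12}, 47--84.

\item Holm, D.D. [2008] {\it Geometric Mechanics, Part II: Rotating, Translating and
Rolling\/}, Imperial College Press.

\item Holm, D.D., J.E. Marsden, and T.S. Ratiu [1998] The Euler--Poincar\'e equations and
semidirect products with applications to continuum theories, {\it Adv. Math.\/} {\bf 137},
1--81.

\item Marsden, J.E., T.S. Ratiu, and J. Scheurle [2000] Reduction theory and the
Lagrange--Routh equations, {\it J. Math. Phys.\/} {\bf 41}, 3379--3429.

\item Ono, Y., S. Fiori, and L. Peng [2025] Euler--Poincar\'e reduction and the
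Kelvin--Noether theorem for discrete mechanical systems with advected parameters and
additional dynamics, arXiv:2501.12940.

\item Qin, T. [1998] Symmetrizing nonlinear elastodynamic system, {\it J. Elasticity\/}
{\bf 50}, 245--252.

\item Richberg, R. [1968] Stetige streng pseudokonvexe Funktionen, {\it Math. Ann.\/}
{\bf 175}, 257--286.

\item Rockafellar, R.T. [1974] Augmented Lagrange multiplier functions and duality in
nonconvex programming, {\it SIAM J. Control\/} {\bf 12}, 268--285.

\item Yan, M. [2014] Extension of convex function, {\it J. Convex Anal.\/} {\bf 21},
965--987.

\end{description}

\end{document}
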